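\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\O{\mathcal O}
\def\D{\mathcal D}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ev{\operatorname{ev}}
\def\ch{\operatorname{ch}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\CH{\operatorname{CH}}
\def\gL{\Lambda}
\def\tilde{\widetilde}

\title[Lines on 2-Fano manifolds]
      {Lines on 2-Fano manifolds. \\ Irreducibility and rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold covered by an unsplit family of rational curves, for instance by lines. We prove that if $\ch_2(X)$ is positive on surfaces, then the curves of the family through a general point form an irreducible variety, the family is rationally connected, and $X$ has no other minimal dominating family. This answers, for such families, a question of de Jong and Starr. In Picard number one, the first two conclusions hold as soon as $\ch_2(X)$ is nef, and imply that $\CH_1(X)_{\QQ}=\QQ$ and $H^{p,1}(X)=0$ for $p\neq 1$.
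\end{abstract}

\maketitle

\section*{The second Chern character}

Let $X$ be a connected complex projective manifold of dimension $n$. The class $\ch_2(X)=(c_1^2-2c_2)/2$ is called {\em nef} if its degree on every surface in $X$ is non-negative, and {\em positive} if all these degrees are positive. A Fano manifold with positive $\ch_2$ is called {\em 2-Fano}.

The basic example is a hypersurface of degree $k$ in $\PP^N$, where
\[ c_1=(N+1-k)H, \qquad \ch_2=(N+1-k^2)H^2/2 .\]
The lines through a general point form a complete intersection of degrees $1,2,\dots,k$ in $\PP^{N-1}$. When $k^2\leq N$, it is a connected Fano manifold, and so the covering family of lines is rationally connected. Without positivity this fails: a general point of a cubic threefold lies on six lines, and the surface of lines is of general type.

De Jong and Starr \cite{JS} asked whether the components of the space of rational curves on a 2-Fano manifold are rationally connected. For a family of minimal curves, each {\em component} of the variety of curves through a general point is known to be Fano \cite{AC}. Thus the family fibers, with rationally connected general fibers, over the finite cover $X'\to X$ whose sheets are these components. The difficulty is that $X'$ could a priori be any branched cover. Whether there is only one sheet is itself an old question about minimal rational curves \cite{Hw,KK}.

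We will show that $X'=X$ for unsplit families (Theorems 1 and 2). Here is the plan. Every curve of the family has a tautological lift to $X'$. If $X'\neq X$, a vanishing theorem and the Hodge index theorem produce a curve of the family with a {\em second} lift. Bend-and-break then sweeps out a plane containing this curve, and a pencil of lines in the plane connects the two sheets.

\section*{Unsplit families}

The facts recalled here can be found in \cite[II.2, II.3]{Ko}. A {\em family} is an irreducible component $M$ of the normalized space $\operatorname{RatCurves}^n(X)$. It carries a universal $\PP^1$-bundle with an evaluation map:
\[ \pi: U\to M,\qquad \ev: U\to X .\]
The family corresponds to a component $V_0$, taken with the reduced structure, of the open subscheme of $\Hom(\PP^1,X)$ formed by the maps birational onto their images. The normalization $V$ of $V_0$ is a principal $\Aut \PP^1$-bundle over $M$, and $U=(V\times\PP^1)/\Aut\PP^1$. We call the points $\gamma\in V$ {\em members}, and write $(\gamma,t)\in U$ for the member $\gamma$ marked at $t\in\PP^1$.

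The family is {\em dominating} if $\ev$ is dominant, and {\em unsplit} if $M$ is proper. A dominating family is {\em minimal} if its curves through a general point form a proper subvariety of $M$. Any family of {\em lines}, i.e. curves of degree $1$ with respect to some ample line bundle, is unsplit. So is any family whose degree is less than twice the least degree of a rational curve on $X$.

{\em From now on $M$ is an unsplit dominating family, and $\ch_2(X)$ is nef.} We fix an ample divisor $H$ on $X$, denote by $c$ the anticanonical degree of the members, and put $d=c-2$. The variety $U$ is normal and projective, of dimension $n+d$. We assume nothing about its singularities.

A member $\gamma$ is {\em free} if $\gamma^*T_X$ is globally generated. In this case $\gamma$ is a smooth point of $\Hom(\PP^1,X)$, and $\ev$ is smooth at all points $(\gamma,t)$. There is a dense open set $X^\circ\subset X$ such that every member meeting $X^\circ$ is free. For $x\in X^\circ$, the fiber
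\[ M_x:=\ev^{-1}(x) \]
is smooth and projective of pure dimension $d$.

We will use the universal property of $U$ in the following form.

\medskip

$(*)$ {\em Let $S\to T$ be a $\PP^1$-bundle with a section over a normal irreducible variety, and let $S\to X$ map each fiber birationally onto its image. If one fiber is a free member of $M$, then these data are induced by a morphism $T\to U$.}

\medskip

Indeed, local trivializations give maps to $\Hom(\PP^1,X)$ which generically land in the free locus of $V_0$. They lift to $V$, and the resulting maps to $U$ glue.

Consider the Stein factorization of $\ev$:
\[ U \stackrel{h}{\longrightarrow} X' \stackrel{\phi}{\longrightarrow} X .\]
The variety $X'$ is normal and irreducible, and $\phi$ is finite. For $x\in X^\circ$, the points of $\phi^{-1}(x)$ correspond to the components of $M_x$. A {\em lift} of a map $\gamma:\PP^1\to X$ is a map $\gamma':\PP^1\to X'$ with $\phi\circ\gamma'=\gamma$. Each member has the {\em tautological} lift $t\mapsto h(\gamma,t)$.

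{\em The map $\phi$ is \'etale along the tautological lift of a free member.} Indeed, $\ev$ has a local analytic section through $(\gamma,t)$, and hence $\phi$ has one through $h(\gamma,t)$. Since $X'$ is normal of dimension $n$, the image of this section is a neighborhood of $h(\gamma,t)$. In particular, $\phi$ is \'etale over $X^\circ$.

\section*{Scrolls}

A map $s:C\to U$ from a smooth connected projective curve induces a ruled surface $p:S\to C$, a section $\sigma\subset S$ formed by the marked points, and a map $g:S\to X$ with $g|_{\sigma}=\ev\circ s$. We call these data the {\em scroll} of $s$, denote by $f$ the class of a ruling, and put
\[ \psi(s):=\deg s^*\omega_{\pi}=-\sigma^2, \qquad \gL(s):=\int_S g^*\ch_2(X)\geq 0 .\]
If $\ev\circ s$ is constant, then $g^*H\cdot\sigma=0$, and hence $g^*H$ is numerically a positive multiple of $\sigma+\psi(s)f$. Since $(g^*H)^2\geq 0$, we find that
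\begin{equation}\label{vert}
\psi(s)\geq 0\quad\text{whenever $\ev\circ s$ is constant.}
\end{equation}

We keep the letters $p,\sigma,g$ for the universal scroll $U\times_MU\to U$, its diagonal section and its map to $X$. Introduce the line bundle
\[ \D:=\det Rp_*\big(g^*T_X(-\sigma)\big)\otimes \big(\det p_*T_p(-\sigma)\big)^{-1} \]
on $U$, where $T_p$ is the relative tangent bundle. On the locus of free members, the relative tangent bundle of $\ev$ is the quotient of $p_*(g^*T_X(-\sigma))$ by $p_*T_p(-\sigma)$. Therefore on this locus there is a canonical isomorphism
\begin{equation}\label{can}
\omega_U\otimes\ev^*\omega_X^{-1}\longrightarrow \D^{-1}.
\end{equation}

\medskip

{\tt Lemma 1.} {\em $\deg s^*\D=\gL(s)+d\,\psi(s)/2$.}

\medskip

{\tt Proof.} Write $\psi=\psi(s)$. On $S$ we have $c_1(T_p)\equiv 2\sigma+\psi f$ and $c_1(T_p)^2=0$. Hence $e^{-\sigma}\operatorname{td}(T_p)\equiv 1+\psi f/2$. For any vector bundle $E$ on $S$, the Grothendieck--Riemann--Roch formula gives
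\begin{equation}\label{grr}
\deg Rp_*E(-\sigma)=\int_S\ch_2(E)+\frac{\psi}{2}\,c_1(E)\cdot f .
\end{equation}
This equals $\gL(s)+c\psi/2$ for $E=g^*T_X$, and $\psi$ for $E=T_p$. \qed

\medskip

By a theorem of Kebekus \cite{Ke}, for general $x$ the tangent directions at the marked point define a finite morphism from $M_x$ to the projectivized tangent space. Its image is the {\em variety of minimal rational tangents}, and the pull-back of $\O(1)$ is $\omega_\pi|_{M_x}$ (see \cite[Section 2]{AC}). Thus $\omega_\pi|_{M_x}$ is ample. By Lemma 1, for $d>0$ the class $-K_{M_x}=\D|_{M_x}$ is the sum of a nef class and an ample one. After shrinking $X^\circ$, we may assume that {\em all fibers of $h$ over $X^\circ$ are Fano manifolds or points.}

In the example of a hypersurface, Lemma 1 gives $-K_{M_x}$ as $\O(1)$ times
\[ \frac{N+1-k^2}{2}+\frac{N-1-k}{2}=N-(1+2+\cdots+k), \]
in agreement with the adjunction formula.

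The next lemma controls the contribution of the non-free members.

\medskip

{\tt Lemma 2.} {\em The homomorphism \eqref{can} extends regularly to the smooth locus of $U$.}

\medskip

{\tt Proof.} Locally on $\Hom:=\Hom(\PP^1,X)$, the complex $Rp_*g^*T_X$ of the universal map is represented by a homomorphism $E^0\to E^1$ of vector bundles. The sheaf $\Omega_{\Hom}$ is the cokernel of the dual homomorphism. Put $r=\operatorname{rk}E^0-\operatorname{rk}E^1=n+c=\dim V_0$. Exterior multiplication by the image of $\det (E^1)^*$ defines
\[ \wedge^r\Omega_{\Hom}|_{V_0}\to \det(E^0)^*\otimes\det E^1=(\det Rp_*g^*T_X)^{-1}. \]
On the free locus this is the canonical isomorphism. The surjection $\wedge^r\Omega_{\Hom}|_{V_0}\to\wedge^r\Omega_{V_0}$ has torsion kernel, so the map factors through $\wedge^r\Omega_{V_0}$.

By \cite[Proposition 4.5]{ADK}, a homomorphism from $\wedge^r\Omega$ of a complex variety to a line bundle extends to the normalization. We obtain a regular homomorphism
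\[ \wedge^r\Omega_V\to(\det Rp_*g^*T_X)^{-1}. \]
The map $V\to U$, $\gamma\mapsto(\gamma,0)$, is smooth and surjective, and its relative tangent bundle is the pull-back of $p_*T_p(-\sigma)$. Besides,
\[ \det Rp_*g^*T_X=\det Rp_*\big(g^*T_X(-\sigma)\big)\otimes\ev^*\omega_X^{-1}. \]
So over the smooth locus of $U$ our homomorphism is, up to tensoring with a line bundle, the pull-back of \eqref{can}. Regularity can be checked after a smooth surjective base change. \qed

\section*{Planes and quadrics}

In this section $\gamma:\PP^1\to X$ is a map which is birational onto its image and meets $X^\circ$, and $\gamma'$ is a lift of it. A {\em section over $\gamma'$} is a map $s:\PP^1\to U$ with $h\circ s=\gamma'$.

Such sections exist. Indeed, the general fiber of $U\times_{X'}\PP^1\to\PP^1$ is rationally connected \cite{KMM}, and a proper family over a curve with rationally connected general fiber has a section \cite{GHS}. We call a section over $\gamma'$ {\em lowest} if its degree with respect to a fixed ample line bundle on $U$ is the least possible.

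\medskip

{\tt Lemma 3.} {\em Let $s$ be a lowest section over $\gamma'$, and suppose that $\psi(s)\geq 0$. Then
\[ \gL(s)=0\quad\text{and}\quad d\,\psi(s)=0 .\]
Moreover, if $\gamma(t_0)\in X^\circ$, then the values at $t_0$ of the deformations of $s$ as a section over $\gamma'$ are dense in $h^{-1}(\gamma'(t_0))$.}

\medskip

{\tt Proof.} Write $\gL,\psi$ for $\gL(s),\psi(s)$. We deform the map $g:S\to X$ of the scroll, keeping it fixed on $\sigma$. The space of such maps has dimension at least $h^0-h^1$ of $g^*T_X(-\sigma)$ at $g$ \cite[Section 2.3]{De}. The general ruling is free, so $R^1p_*(g^*T_X(-\sigma))$ is a torsion sheaf, and $h^2=0$. By \eqref{grr}, the lower bound equals
\[ \chi\big(S,g^*T_X(-\sigma)\big)=\gL+c\psi/2+c .\]

The maps near $g$ are still birational on all rulings. After normalizing the parameter space, we get by $(*)$ a family of maps $\PP^1\to U$ whose composition with $\ev$ is $\gamma$. They are sections over $\gamma'$, since $\gamma$ has only finitely many lifts. Two maps give the same section only if they differ by an automorphism of $S$ over $\PP^1$ preserving $\sigma$. The bundle $p_*T_p(-\sigma)$ is an extension of $\O$ by $\O(\psi)$, so these automorphisms form a group of dimension $\psi+2$. Hence $s$ lies in an irreducible variety $Z$ of sections over $\gamma'$ with
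\[ \dim Z\geq \gL+d\psi/2+d .\]

On the other hand, the evaluation $Z\to h^{-1}(\gamma'(t_0))$ has finite fibers. Otherwise we would have a smooth projective curve $T$ and a rational map $T\times\PP^1\dashrightarrow U$, describing a non-constant family of sections with a fixed value at $t_0$. By the rigidity lemma this map is not a morphism. Over a point of $T$ where it has an indeterminacy, the limit cycle consists of a section over $\gamma'$ and a non-zero effective curve. This section has smaller degree than $s$, which is impossible.

Thus $\dim Z\leq d$. Since $\gL\geq 0$ and $d\psi\geq 0$, both vanish, and $\dim Z=d$. It follows that $Z$ dominates the irreducible $d$-dimensional variety $h^{-1}(\gamma'(t_0))$. \qed

\medskip

{\tt Lemma 4.} {\em Let $\gamma$ be either a member of $M$ meeting $X^\circ$, or a general member of some minimal dominating family. Let $s$ be a section over a lift $\gamma'$. If $g(S)$ is a curve, or if $\psi(s)<0$, then $\gamma$ is a member of $M$, and $\gamma'$ is its tautological lift.}

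\medskip

{\tt Proof.} If $g(S)$ is a curve, then every ruling is mapped birationally onto $\gamma(\PP^1)$. So $\gamma$ is a member, and $s(t)=(\gamma,t)$ for general $t$, as required.

Suppose that $g(S)$ is a surface and $\sigma^2=-\psi(s)>0$. Let $\sigma_0$ be a minimal section of the Hirzebruch surface $S$, with $\sigma_0^2=-e\leq 0$. Then $\sigma\sim\sigma_0+mf$, where $2m-e>0$, and in particular $m\geq 1$. We claim that
\[ m=1,\quad\text{and $g$ contracts $\sigma_0$.} \]
If $\gamma$ is a member of $M$, this follows from $g^*H\cdot\sigma=g^*H\cdot f$.

If $\gamma$ is a general member of a minimal dominating family $M'$, then $\gamma$ is free, and for general $t$ the curves of $M'$ through $\gamma(t)$ form a proper variety. Consider the linear system of curves in $|\sigma|$ which pass through $\sigma(t)$. Its elements near $\sigma$ are mapped birationally onto curves of $M'$ through $\gamma(t)$. By properness, the push-forward of {\em every} element is a reduced irreducible cycle. One of the elements is $\sigma_0+mf_t$, where $f_t$ is the ruling over $t$. This proves the claim.

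Since $g$ is generically finite and contracts $\sigma_0$, we have $e>0$. Together with $2-e>0$ this gives $e=1$. Hence $g$ factors through the blow-down $S\to\PP^2$, under which $\sigma$ and the rulings become lines.

Take $t$ with $x=\gamma(t)\in X^\circ$, and consider the pencil of lines through $\sigma(t)$, marked at this point. The lines which are mapped birationally onto their images form a connected open subset of the pencil. It contains $\sigma$ and the free member $f_t$. By $(*)$, $\gamma$ is a member of $M$, and $(\gamma,t)$ is joined to $s(t)$ by a curve inside $M_x$. Thus $\gamma'(t)=h(s(t))=h(\gamma,t)$. \qed

\section*{Monodromy}

The last two lemmas apply only to sheets of $X'$ which are single-valued along a member. We now show that a multi-valued sheet along a general member forces a second single-valued sheet along a special one.

\medskip

{\tt Proposition.} {\em Let $\gamma$ be a general member, and let $B$ be a component of the normalization of $\PP^1\times_XX'$ of degree $\delta>1$ over $\PP^1$. Then $d>0$, and for all but finitely many points $(t,x')$ of $B$ there is a marked member in $h^{-1}(x')$ with a lift which takes the marked point to $h(\gamma,t)$. This member meets $X^\circ$, and this lift is not tautological.}

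\medskip

{\tt Proof.} {\bf (i)} We first construct a scroll along $\gamma$ with $\sigma^2>0$.

Let $\mu:\tilde U\to U$ be a projective resolution which is an isomorphism over the smooth locus. The isomorphism \eqref{can} gives a linear equivalence
\[ K_{\tilde U}-\mu^*\ev^*K_X+\mu^*\D\ \sim\ E-\Delta ,\]
where $E$ and $\Delta$ are effective divisors without common components, lying over $X\setminus X^\circ$. By Lemma 2, $E$ is $\mu$-exceptional.

Form the fiber product $F=\tilde U\times_X\PP^1$ by means of $\gamma$. The evaluation $V\times\PP^1\to X$ is smooth on the free locus. So the corresponding fiber products over the whole free locus are smooth over $\tilde U$ and $U$ respectively. Passing to the fiber over a general $\gamma$, we see that:
\begin{itemize}
\item $F$ is smooth of pure dimension $d+1$, each of its components dominates $\PP^1$, and $K_{F/\PP^1}$ is the restriction of $K_{\tilde U}-\mu^*\ev^*K_X$;
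\item $U\times_X\PP^1$ is normal, the map $F\to U\times_X\PP^1$ is birational, and $E|_F$ is exceptional for it.
\end{itemize}
The Stein factorization of $F\to\PP^1$ is the normalization of $\PP^1\times_XX'$, because the two agree over $\gamma^{-1}(X^\circ)$. Let $F_0$ be the component of $F$ lying over $B$, with the projections $\rho:F_0\to\PP^1$ and $\beta:B\to\PP^1$. We keep the notation $\D,E,\Delta$ for the pull-backs to $F_0$.

Suppose that $\D$ is nef on $F_0$. It is ample on the general fiber of $\rho$, and hence $L=\D\otimes\rho^*\O(1)$ is nef, with $L^{d+1}>0$. By the Kawamata--Viehweg vanishing theorem, $H^1(F_0,\omega_{F_0}\otimes L)=0$. Since
\[ \omega_{F_0}\otimes L\cong\O(E-\Delta)\otimes\rho^*\O(-1), \]
the Leray spectral sequence gives
\[ H^1\big(\PP^1,\ \rho_*\O(E-\Delta)\otimes\O(-1)\big)=0 .\]
Now $\rho_*\O(E-\Delta)\subset\rho_*\O(E)=\rho_*\O_{F_0}=\beta_*\O_B$. The quotient is a torsion sheaf, because $\Delta$ lies in finitely many fibers. Therefore $H^1(B,\beta^*\O(-1))=0$. But this space has dimension $\delta+\operatorname{genus}(B)-1>0$, a contradiction.

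Thus there is a smooth connected projective curve $C\to F_0$ on which $\D$ has negative degree. Let $s:C\to U$ be the induced map. By Lemma 1, $d>0$ and $\psi(s)<0$. By \eqref{vert}, $C$ dominates $\PP^1$, and hence maps onto $B$.

{\bf (ii)} Let $g:S\to X$ be the scroll of $s$. On the section $\sigma\cong C$, the map $g$ is the composition of $C\to\PP^1$ with $\gamma$. So the {\em tautological} lift of $\gamma$ determines a curve
\[ \sigma'\subset S\times_XX' \]
which projects isomorphically onto $\sigma$. The projection to $S$ is \'etale along $\sigma'$. Let $S'$ be the normalization of the unique component containing $\sigma'$, and let $\nu:S'\to S$ be the resulting finite surjective map. Then
\[ \nu^*\sigma=\sigma'+\sigma'', \]
where $\sigma''$ is an effective Cartier divisor disjoint from $\sigma'$. We have
\[ (\sigma')^2=\sigma^2>0,\qquad \sigma'\cdot\sigma''=0,\qquad (\sigma'')^2=(\deg\nu-1)\,\sigma^2 .\]
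By the Hodge index theorem, $\deg\nu=1$. Hence $S'=S$, and $g$ has a lift $g':S\to X'$ which on $\sigma$ is given by the tautological lift of $\gamma$.

Take a point $(t,x')$ of $B$ with $\gamma(t)\in X^\circ$, and a point of $C$ over it. The corresponding ruling is a marked member in $h^{-1}(x')$ passing through $\gamma(t)$. The restriction of $g'$ to this ruling is a lift which takes the marked point to $h(\gamma,t)$. Finally, $h(\gamma,t)\neq x'$, since $\phi$ is \'etale over $X^\circ$ and $B$ is not the graph of the tautological lift of $\gamma$. \qed

\section*{Irreducibility}

{\tt Theorem 1.} {\em Let $X$ be a projective manifold with positive $\ch_2(X)$, and $M$ an unsplit dominating family of rational curves on $X$. Then $M_x$ is irreducible for general $x$, and $M$ is the only minimal dominating family on $X$. If $X$ is Fano, then $M$ is rationally connected.}

\medskip

{\tt Proof.} Let $\gamma$ be as in Lemma 4, let $\gamma'$ be any lift of it, and $s$ a lowest section over $\gamma'$. By Lemma 3, either $\psi(s)<0$ or $\gL(s)=0$. In the latter case $g(S)$ is a curve, since $\ch_2(X)$ is positive. In both cases Lemma 4 shows that $\gamma$ is a member of $M$, and that $\gamma'$ is tautological.

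In particular, a member meeting $X^\circ$ has only one lift. Suppose that $\deg\phi>1$, and take a general member $\gamma$. The curve $\PP^1\times_XX'$ has a component other than the graph of the tautological lift. If its degree over $\PP^1$ is $1$, it gives a second lift of $\gamma$. If the degree is greater, the Proposition gives a second lift of another member meeting $X^\circ$. Both are impossible, so $X'=X$, i.e. $M_x$ is irreducible.

Now a general member of any minimal dominating family has a lift, namely itself. By the first paragraph it belongs to $M$.

Finally, let $X$ be Fano. The base and the general fiber of $\ev$ are rationally connected \cite{KMM}. By \cite{GHS}, so is $U$, and hence so is $M$. \qed

\medskip

When $\ch_2(X)$ is merely nef, uniqueness fails already for products of projective spaces. The other conclusions survive in Picard number one.

\medskip

{\tt Theorem 2.} {\em Let $X$ be a Fano manifold of Picard number one with nef $\ch_2(X)$, and $M$ an unsplit dominating family of rational curves on $X$. Then $M_x$ is irreducible for general $x$, and $M$ is rationally connected.}

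\medskip

{\tt Proof.} Put $Y=\ev^{-1}(X^\circ)\times_XX'$. It is a finite \'etale cover of $\ev^{-1}(X^\circ)$. Let $A\subset Y$ consist of the pairs $(u,x')$ such that the marked member $u$ has a lift taking the marked point to $x'$. The lifts of members have fixed degree with respect to the ample divisor $\phi^*H$, so $A$ is constructible.

{\bf (i)} We show that $A$ is dense in $Y$. Otherwise $\dim(A\cap Y_0)<n+d$ for some component $Y_0$ of $Y$. Then the image of $A\cap Y_0$ in $U$ is not dense, and the fiber of $A\cap Y_0$ over a general point of $X$ has dimension less than $d$.

Take a general member $\gamma$, a general $t$, and $x'$ such that $((\gamma,t),x')\in Y_0$. Put $x=\gamma(t)$ and $x''=h(\gamma,t)$. Since $((\gamma,t),x')\notin A$, the component of $\PP^1\times_XX'$ through $(t,x')$ has degree greater than $1$. By the Proposition, $d>0$, and there is a marked member $(\ell,t_0)\in h^{-1}(x')$ with a non-tautological lift $\ell'$ such that $\ell'(t_0)=x''$.

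Let $s$ be a lowest section over $\ell'$. Lemma 4 gives $\psi(s)\geq 0$, and then Lemma 3 gives $\psi(s)=0$. By the same lemma, a general $u\in h^{-1}(x'')$ is the ruling over $t_0$ of a scroll $g:S\to X$ with $g|_\sigma=\ell$ and $\sigma^2=0$. Such a surface $S$ is $\PP^1\times\PP^1$, and $\sigma$ is a fiber of its second projection.

Since $\ell$ is a free member, $(*)$ shows that the fibers of the second projection near $\sigma$ are members too. Their tautological lifts define a rational map $S\dashrightarrow X'$ lifting $g$. It is a morphism, because $S$ is normal and $\phi$ is finite. Its value at $\sigma(t_0)$ is $h(\ell,t_0)=x'$. Restricting it to the ruling $u$, we find that $(u,x')\in A$.

The set $h^{-1}(x'')\times\{x'\}$ is connected and contains $((\gamma,t),x')$, so it lies in $Y_0$. Hence the fiber of $A\cap Y_0$ over $x$ has dimension $d$, a contradiction.

{\bf (ii)} By (i), a general member $\gamma$ has $\deg\phi$ different lifts. Suppose that $\phi$ is not \'etale. By purity, its branch locus is a divisor, which is ample since the Picard number is one. A general member meets this divisor, transversally and at general points. The monodromy of $\phi$ around such an intersection point is non-trivial, and so not all sheets are single-valued along $\gamma$. This is a contradiction.

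Thus $\phi$ is \'etale. Fano manifolds are simply connected, and hence $X'=X$. Rational connectedness follows as in Theorem 1. \qed

\medskip

{\tt Corollary 1.} {\em Under the assumptions of Theorem 2, $\CH_1(X)_{\QQ}=\QQ$, and $H^{p,1}(X)=0$ for all $p\neq 1$. In particular, $b_3(X)=0$.}

\medskip

{\tt Proof.} Any two points of $X$ are joined by a chain of members. Indeed, otherwise the quotient by such chains \cite[IV.4.16]{Ko} would have positive dimension, and would give a non-zero effective divisor disjoint from a general member. For a proper family connecting any two points, $\CH_1(X)_\QQ$ is generated by the curves of the family \cite[IV.3.13.3]{Ko}. All of these are rationally equivalent, since $M$ is proper and rationally connected. So $\CH_1(X)_\QQ=\QQ$, and also $\CH_0(X)_\QQ=\QQ$.

It remains to apply \cite[Theorem 10.31]{Vo}: if the cycle class map is injective on $\CH_i(X)_\QQ$ for $i\leq k$, then $H^{p,q}(X)=0$ for $p\neq q$ and $q\leq k$. \qed

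\medskip

{\tt Corollary 2.} {\em If a 2-Fano manifold has an unsplit dominating family, then every contraction of fiber type contracts the curves of this family. In particular, there is at most one elementary contraction of fiber type, and if there is no birational elementary contraction, then the Picard number is one.}

\medskip

{\tt Proof.} The general fiber of the contraction is Fano, and is therefore covered by rational curves. A dominating family of the least degree among the contracted ones is minimal, and so coincides with $M$ by Theorem 1. \qed

\medskip

The question of de Jong and Starr \cite[Section 5 of the arXiv version]{JS} is posed for components of any degree. Theorem 1 answers it for the unsplit dominating ones. We do not prove it for components whose curves degenerate. For those, the formula of Lemma 1 acquires boundary terms, which can have the wrong sign. Nor do we decide whether every 2-Fano manifold has Picard number one, as all known examples do \cite{A}.

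For nef $\ch_2$, de Jong and Starr proved that a component is uniruled if its general point is a free curve and lies on a complete curve of maps with irreducible domain. The deformation count in Lemma 3, including the vanishing of $h^2$, follows theirs. Lemma 1 is a version of formulas from \cite{Dr,JS,AC}, and the Fano property of the components of $M_x$ is due to Araujo and Castravet \cite{AC}. Step (i) of the Proposition is a variant of the theorem of Koll\'ar, Miyaoka and Mori \cite{KMM} that a relative anticanonical class cannot be ample, argued in the manner of the Koll\'ar--Shokurov connectedness theorem. Kebekus and Kov\'acs \cite{KK} proved irreducibility of $M_x$ under assumptions of a different kind, which include a lower bound on its dimension. Irreducibility and rational connectedness of $M_x$ form the first of the conditions of rational simple connectedness in \cite{JHS}. Results on $\CH_1$ were previously obtained for complete intersections in \cite{TZ}, and for 2-Fano weighted complete intersections and conic-connected 2-Fano manifolds of high index in \cite{MP}.

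\end{document}
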